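\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{setup}{Setup S}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Fibered Dehn twists of finite order]{Fibered Dehn twists of finite order, Floer cohomology and the Gysin sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chiang, Ding and van Koert on powers of fibered Dehn twists. It uses only ordinary Hamiltonian Floer cohomology over $\Z_2$ and the classical Gysin sequence. It also shows that two of the three alternatives in their theorem never occur, and it refines the third to an identity of Poincar\'e polynomials.
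\end{abstract}

\maketitle

\section{Introduction}

When the Reeb flow on the boundary of a Weinstein domain $W$ is a circle action, one full turn of this action can be spread over a collar. The result is a symplectomorphism of $W$, called a fibered Dehn twist. The standard examples are complements $W=M-\nu(H)$ of Donaldson hypersurfaces. For a hyperplane in projective space the twist is symplectically isotopic to the identity, but this behavior is exceptional. Following unpublished work of Biran and Giroux, Chiang, Ding and van Koert \cite{CDvK} found an obstruction that applies to all powers.

\begin{theorem*}[Chiang, Ding and van Koert]
Consider a closed, simply connected symplectic manifold $(M^{2n-2},\omega)$ with $n\geq 4$, with $[\omega]$ integral and primitive, and with $c_1(M)=c[\omega]$. Take an adapted Donaldson hypersurface $H$ dual to $k[\omega]$, and write $\tau$ for the right-handed fibered Dehn twist of $W=M-\nu(H)$. Assume that, for some $N\geq 1$, the map $\tau^N$ is symplectically isotopic to the identity relative to the boundary. Then we are in one of three cases:
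\begin{itemize}
\item $c\geq k$, $k\nmid N$ and $\chi(H)=\chi(M)=0$;
\item $c=k$, $k\mid N$ and $\chi(H)=0$;
\item $c>k$, $k\mid N$ and $((c-k)k+1)\chi(H)=(c-k)k\chi(M)$.
\end{itemize}
\end{theorem*}

Their argument identifies the open book with monodromy $\tau^N$ as a Boothby--Wang orbibundle. It then computes the mean Euler characteristic of $S^1$-equivariant symplectic homology for the universal cover twice, once from the Reeb orbits and once from a subcritical filling.

We shall work on $W$ itself, and we need no open books, orbifolds, coverings, vanishing theorems or equivariant Floer theory. The conclusion is also stronger. Write $b_X(T)=\sum_i\dim H^i(X;\Z_2)\,T^i$. The following is Theorem~\ref{thm:main}.

\begin{theorem*}
Under the same assumptions, $k=1$, $2c\geq n+1$, and
$$
b_H(T)=(1+T^2+\dots+T^{2c-4})\,b_W(T).
$$
In particular $c\chi(H)=(c-1)\chi(M)$, so the third case always holds.
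\end{theorem*}

The idea is as follows. Each time the slope of a Hamiltonian passes an integer, its Floer cohomology changes by a copy of $H^*(P)$, where $P=\partial W$. If $\tau$ has finite order, then these Floer groups are periodic in the slope. Comparing degrees gives $k=1$ and the bound on $c$, and it turns the exact sequence for the first integer into
$$
\cdots\to H^{i-2(c-1)}(W)\to H^i(W)\to H^i(P)\to\cdots .
$$
This resembles the Gysin sequence
$$
\cdots\to H^{i-2}(H)\to H^i(H)\to H^i(P)\to\cdots .
$$
By rotating Floer cylinders we show that the two sequences have the same image in $H^*(P)$. The formula follows by counting dimensions.

The closest earlier work after \cite{CDvK} is that of Uljarevi\'c \cite{U}. The periodicity is his Theorem~1.1, and it rests on Seidel's action of Hamiltonian loops \cite{S:pi1}; see also \cite{R}. We reprove it in order to record the degree shift. Uljarevi\'c deduces a bound on the rank of symplectic homology and, for $N=1$, a symmetry of the Betti numbers of $W$. Detecting infinite order through a degree shift goes back to \cite{S:graded}. Our exact sequences are the steps of Seidel's spectral sequence \cite[(3.2)]{S:biased}, which Kwon and Oba \cite{KO} analyze by degree arguments for dynamically convex boundaries. Excluding rigid cylinders by rotating them is a classical device, see \cite{SZ,BO}, and under monotonicity assumptions Diogo and Lisi \cite{DL} determine the whole differential. Conclusions of a similar kind are known under other hypotheses: degree one for subcritical polarizations \cite{GSZ}, and periodic Betti numbers for projective manifolds with small dual \cite{BJ}. What we add is the degree count of Section~\ref{sec:applications} and the comparison with the Gysin sequence, which together replace the mean Euler characteristic.

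\subsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes the setup, and Section~\ref{sec:maslov} the grading. Section~\ref{sec:floer} lists the standard facts that we quote from Floer theory and proves three lemmas. Section~\ref{sec:applications} contains the proof of the theorem and two examples.

\section{Preliminaries}
\label{sec:prelim}

Coefficients are in $\Z_2$ unless we indicate otherwise. We put $S^1=\R/\Z$ and $m=n-1$.

\subsection{Adapted Donaldson hypersurfaces}
Following \cite{CDvK}, a symplectic hypersurface $H\subset M$ dual to $k[\omega]$ is \textbf{adapted} if $(M,k\omega)$ is glued from a Weinstein domain $(W,d\lambda)$ and a standard symplectic disk bundle $\nu(H)$. Here $\pi:P=\partial W\to H$ is a Boothby--Wang bundle with contact form $\alpha=\lambda|_P$. Thus the Reeb flow is a free circle action $y\mapsto t\cdot y$ with quotient $H$. It extends symplectically over $\nu(H)$, where it acts on the normal disks by $z\mapsto e^{-2\pi it}z$. The sign reflects that $\nu(H)$ is concave. (In \cite{CDvK} the symplectic form is a negative multiple of $d\lambda$. Reversing the sign of $\omega$ changes neither $c$ nor $k$.)

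\begin{setup}
The manifold $(M^{2m},\omega)$ is closed and simply connected, $m\geq3$, the class $[\omega]\in H^2(M;\Z)$ is primitive, and $c_1(M)=c[\omega]$. The hypersurface $H$ is adapted and dual to $k[\omega]$, with $k\geq1$.
\end{setup}

This setup is in force throughout.

\begin{lemma}
\label{lem:top}
We have $H^i(W)=0$ for $i>m$, and $H^i(W)\cong H^i(P)$ for $i\leq1$. The group $H_1(W;\Z)$ is cyclic of order $k$, generated by a fiber of $P$.
\end{lemma}

\begin{proof}
Being Weinstein, $W$ has the homotopy type of a complex of dimension at most $m$. This gives the first claim. It also gives $H^i(W,P)\cong H_{2m-i}(W)=0$ for $i\leq2$, hence the second. Since $W$ is connected, so are $P$ and $H$. Therefore $H_2(M,W;\Z)\cong\Z$, generated by a normal disk. In the exact sequence
$$
H_2(M;\Z)\to H_2(M,W;\Z)\to H_1(W;\Z)\to0
$$
the first map is intersection with $H$. Its image is $k\Z$, because $[\omega]$ is primitive.
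\end{proof}

\subsection{Fibered Dehn twists}
Let $\widehat W=W\cup([1,\infty)\times P)$ be the completion, with $\lambda=r\alpha$ on the end and on a collar of $P$. We define Hamiltonian vector fields by $\iota_{X_K}d\lambda=-dK$, so $r$ generates the circle action. A Hamiltonian has \textbf{slope} $a$ if it equals $ar+\mathrm{const}$ for large $r$.

Take a function $F$ on $\widehat W$ that depends only on $r$ on the collar and the end, vanishes on the rest of $W$, and has $F'(r)=1$ near $P$ and beyond. Let $\varphi_t$ be its flow. The \textbf{right-handed fibered Dehn twist} is $\tau=\varphi_1^{-1}$. It is the identity near $P$, and isotopies relative to the boundary are required to keep this property. We write $\tau^N\simeq\mathrm{Id}$ if such a symplectic isotopy joins $\tau^N$ to the identity.

\section{Maslov index}
\label{sec:maslov}

Let $L\to M$ be the complex line bundle with a section $\sigma$ that cuts out $H$ transversely and positively. The bundles $(\det TM)^{\otimes k}$ and $L^{\otimes c}$ have the same Chern class, so we may identify them. Then $\sigma^c$ trivializes $(\det TW)^{\otimes k}$, and we extend this trivialization to $\widehat W$.

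For a symplectic frame $\Phi$ along a loop in $\widehat W$, let $w(\Phi)$ be the winding number of $(\det\Phi)^k/\sigma^c$. Here $\det$ is the complex determinant of the unitary part. For a non-degenerate $1$-periodic orbit $\gamma$, contractible or not, put
$$
\mu_{CZ}(\gamma)=\mu_{CZ}(\gamma,\Phi)+\tfrac2k\,w(\Phi).
$$
This rational number does not depend on $\Phi$. The Robbin--Salamon index $\mu_{RS}$ \cite{RS} of a degenerate orbit is normalized in the same way. The \textbf{degree} of $\gamma$ is $m-\mu_{CZ}(\gamma)$. For a critical point of a $C^2$-small Hamiltonian it is the Morse index. We abbreviate
$$
\mu=\frac{2(c-k)}{k}.
$$

\begin{lemma}
\label{lem:maslov}
If $\Phi$ is obtained by transporting a frame once around a fiber of $P$ by the circle action, then $\frac2k w(\Phi)=\mu$.
\end{lemma}

\begin{proof}
Trivialize $L$ over the normal disk bounded by the fiber. At the center of the disk the action has determinant $e^{-2\pi it}$. By continuity, $(\det\Phi)^k$ winds $-k$ times in this trivialization. The fiber runs clockwise around the zero of $\sigma$, so $\sigma^c$ winds $-c$ times. Hence $w(\Phi)=c-k$.
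\end{proof}

\section{Floer cohomology at finite slope}
\label{sec:floer}

\subsection{Chain complex and differential}
Floer cylinders are finite energy solutions $u:\R\times S^1\to\widehat W$ of
\begin{equation}
\label{eq:floer}
\partial_su+J_t(u)\bigl(\partial_tu-X_K(u)\bigr)=0,
\end{equation}
where $J_t$ is compatible with $d\lambda$ and cylindrical at infinity. The differential takes the orbit at $s=+\infty$ to the orbit at $s=-\infty$. It raises the degree by $1$ and lowers the action $\int\gamma^*\lambda-\int K\,dt$. We include orbits in all homotopy classes.

For $j\geq0$ choose a time-independent Hamiltonian $K_j$ as follows. On $W$ it is a $C^2$-small Morse function. Near $P$ and on the end it is an increasing function $h(r)$, with $h''>0$ until $h'$ reaches its final value $j+\frac12$. The $1$-periodic orbits are the critical points in $W$ and the Morse--Bott families $P_1,\dots,P_j$. Here $P_l\cong P$ is the level $h'=l$, and it consists of the orbits $t\mapsto(lt)\cdot y$ with $y\in P$.

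We quote the following foundational facts.
\begin{enumerate}
\item[(F1)] The Floer cohomology $HF^*(a)$ of a possibly time-dependent Hamiltonian of slope $a\notin\Z$ depends only on $a$; see \cite[Section~3]{S:biased} or \cite[Section~2]{U}.
\item[(F2)] If $J_t$ is cylindrical near a level $r=r_0\geq1$, then a cylinder for $K_j$ with both asymptotes inside this level stays inside \cite[Lemma~2.2]{CO}. If moreover $r_0=1$ and $J$ is generic and time-independent on $W$, then, for $K_j|_W$ small enough, the cylinders between critical points are regular and are the gradient lines of $K_j$ \cite{SZ,HS}. Thus $HF^*(\frac12)\cong H^*(W)$.
\item[(F3)] The group $HF^*(j+\frac12)$ is computed by the Morse--Bott complex of $K_j$; see \cite{Fr,BO} and, for the form used here, \cite[Section~2]{Fa} and \cite{DL}. To define it, fix a Morse function $f$ on $P$ with a Morse--Smale negative pseudo-gradient $Z$. The generators are the critical points of $K_j$ and the critical points $p$ of $f$ on each $P_l$. The latter have index $\mu_{RS}(P_l)+\frac12\dim P-\ind p$. The differential is the Morse coboundary on each $P_l$, plus the count of rigid chains of non-trivial Floer cylinders joined by flow lines of $Z$.
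\end{enumerate}
In Lemma~\ref{lem:rotation} we also use the usual compactness, gluing and transversality arguments for \eqref{eq:floer}.

\subsection{Exact sequences and periodicity}
It is convenient to shift degrees. For $j\geq0$ and $i\in\Q$, put
$$
U_j^i=HF^{\,i-j\mu}(j+\tfrac12),\qquad\text{so that}\qquad U_0^i=H^i(W).
$$
Singular cohomology is understood to vanish in non-integral degrees.

\begin{lemma}
\label{lem:les}
A critical point $p$ on $P_l$ has degree $\ind p-l\mu$. For every $j\geq1$ there is an exact sequence
\begin{equation}
\label{eq:les}
\cdots\to U_{j-1}^{i-\mu}\to U_j^i\to H^i(P)\xrightarrow{\ \delta_j\ }U_{j-1}^{i+1-\mu}\to U_j^{i+1}\to\cdots .
\end{equation}
\end{lemma}

\begin{proof}
In a frame transported by the circle action, the linearized flow along an orbit in $P_l$ is a shear in the plane spanned by $\partial_r$ and the Reeb field. Since $h''>0$, this shear has index $\frac12$. By Lemma~\ref{lem:maslov}, $\mu_{RS}(P_l)=l\mu+\frac12$, and (F3) gives the degree.

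The action $rh'-h$ is constant on each $P_l$, increases with $l$, and exceeds that of the constant orbits. Hence the generators not on $P_j$ span a subcomplex, and the quotient is the Morse complex of $P$. By (F2), applied to a level just inside $P_j$, the subcomplex computes $HF^*(j-\frac12)$. The associated long exact sequence is \eqref{eq:les}.
\end{proof}

\begin{lemma}[cf.~{\cite[Theorem~1.1]{U}}]
\label{lem:periodic}
If $\tau^N\simeq\mathrm{Id}$, then $U_{j+N}^i\cong U_j^i$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Let $\psi_t$ be an isotopy from the identity to $\tau^{-N}=\varphi_N$, supported in the interior of $W$ and stationary near $t=0$ and $t=1$. It is Hamiltonian, because $H^1(W;\R)=0$. So $g_t=\varphi_{Nt}\circ\psi_t^{-1}$ is a smooth loop, generated by a Hamiltonian $G_t$ of slope $N$. On the end it is the $N$-fold circle action.

The substitution $u(s,t)\mapsto g_t(u(s,t))$ identifies the orbits and cylinders of a regular pair $(K_t,J_t)$ of slope $a$ with those of $(G_t+K_t\circ g_t^{-1},(g_t)_*J_t)$. The latter pair has slope $a+N$.

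If $\Phi$ is a frame along an orbit $\gamma$, use the frame $dg_t\Phi$ along its image. The two linearized flows are then given by the same path of matrices, so $\mu_{CZ}$ increases by $\frac2k(w(dg_t\Phi)-w(\Phi))$. The difference in brackets is the degree of $(\det dg_t)^k:S^1\times\widehat W\to S^1$ on the loop $(t,\gamma(t))$. Since $H^1(W;\Z)=0$, this degree is the same for all loops $\gamma$. Taking a constant loop in the end, we see from Lemma~\ref{lem:maslov} that $\mu_{CZ}$ increases by $N\mu$. Hence $HF^i(a)\cong HF^{i-N\mu}(a+N)$ by (F1).
\end{proof}

\subsection{Rotating Floer cylinders}
The next lemma makes no assumption on $\tau$. It depends on the orbits in $P_1$ being simple.

\begin{lemma}
\label{lem:rotation}
For suitable auxiliary data, $\delta_1$ vanishes on the image of $\pi^*:H^*(H)\to H^*(P)$.
\end{lemma}

\begin{proof}
\emph{Morse data.} Take a Morse--Smale pair $(\bar f,\bar Z)$ on $H$. Obtain $f$ by perturbing $\bar f\circ\pi$ near the critical fibers, so that each of them carries exactly two critical points, and let $Z$ be a generic lift of $\bar Z$. For a critical point $q$ of $\bar f$, let $q_0$ be the minimum of $f$ on $\pi^{-1}(q)$. On Morse cochains, $\pi^*q=q_0$. The stable manifold $W^s(q_0)$ is an open subset of the $S^1$-invariant manifold $\pi^{-1}(W^s(q))$.

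\emph{The connecting map.} Let $A$ be a compact neighborhood of the level $P_1$, disjoint from $W$. Outside $A$ we fix a time-independent almost complex structure as in (F2). Since $P_1$ is the only family of non-constant orbits of $K_1$, a chain from $P_1$ to a critical point $x$ of $K_1$ contains just one cylinder. So $\delta_1$ is induced by the chain map
$$
D(p)=\sum_x\#\mathcal M(x,p)\,x,
$$
where only zero-dimensional spaces are counted. Here $\mathcal M(x,p)$ consists of the pairs $(y,u)$, modulo translation in $s$, such that $u$ solves \eqref{eq:floer} and
$$
u(-\infty,t)=x,\qquad u(+\infty,t)=t\cdot y,\qquad y\in W^s(p)\subset P_1 .
$$

In this count we may let $J_t=J_{y,t}$ depend on $y$ inside $A$. Indeed, there is no bubbling by exactness, and no non-trivial cylinder joins $P_1$ to itself. So a sequence of pairs can only degenerate by splitting off flow lines of $Z$ or cylinders between critical points. By (F2) the latter are gradient lines in $W$, whatever $J_{y,t}$ is. Therefore every regular family $J_{y,t}$ defines a chain map $D$ between the same two Morse complexes, and a generic path of families defines a chain homotopy. All these maps induce $\delta_1$.

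\emph{A symmetric choice.} We take $J_{y,t}=I_{t\cdot y}$ for a generic family $(I_y)_{y\in P}$ of compatible almost complex structures, equal to the fixed one outside $A$. Such a choice is regular. To see this, fix a solution $(y,u)$. As $t\mapsto t\cdot y$ is an embedding of $S^1$ into $P$, every $t$-dependent variation of $J_{y,t}$ supported in $A$ comes from a variation of $I$. By \cite[Theorem~4.3]{FHS}, there is an open dense set of points $(s,t)$ such that $\partial_su(s,t)\neq0$ and $u(s,t)\neq u(s',t)$ for all $s'\in[-\infty,\infty]-\{s\}$. Some of these points are mapped to the interior of $A$, since $u$ converges to $P_1$. As in \cite[Theorem~5.1]{FHS}, variations near such points make the universal linearized operator surjective, even with $y$ held fixed. So $y$ is a submersion on the universal moduli space. By the Sard--Smale theorem, all $\mathcal M(x,p)$ are regular for generic $I$.

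Now $J_{\theta\cdot y,t}=J_{y,t+\theta}$, and $K_1$ does not depend on time. If $(y,u)$ lies in $\mathcal M(x,q_0)$, then so does $(\theta\cdot y,\,u(s,t+\theta))$ for all small $\theta$. These elements are distinct, because the points $\theta\cdot y$ are. Thus $\mathcal M(x,q_0)$ has no isolated points, and $D(\pi^*q)=D(q_0)=0$.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Powers of fibered Dehn twists}
What remains is linear algebra. We first follow the top class of $P$, which has degree $2m-1$, through the sequences \eqref{eq:les}.

\begin{lemma}
\label{lem:degrees}
Assume that $\tau^N\simeq\mathrm{Id}$ for some $N\geq1$. Then
\begin{enumerate}
\item $\mu>0$;
\item $U_j^i=0$ for all $j\geq0$ and $i>2m-\mu$;
\item $k=1$ and $\mu=2(c-1)\geq m$;
\item $U_1^i\cong H^i(W)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\mu\leq0$. Induction on $j$ in \eqref{eq:les} gives $U_j^i=0$ for $i>2m-1$. In particular $U_{N-1}^{2m-\mu}=0$, so $U_N^{2m-1}$ surjects onto $H^{2m-1}(P)\neq0$. But $U_N^{2m-1}\cong H^{2m-1}(W)=0$ by Lemmas~\ref{lem:periodic} and~\ref{lem:top}.

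(2) If $i>2m-\mu$, then $H^{i+\mu-1}(P)=0$, so $U_j^i$ injects into $U_{j+1}^{i+\mu}$. By (1) we can repeat this, and $U_j^i$ injects into $U_{j+l}^{i+l\mu}$ for every $l\geq1$. When $N$ divides $j+l$, this group is $H^{i+l\mu}(W)$, which vanishes for large $l$.

(3) The Floer complex splits according to the class of an orbit in $H_1(W;\Z)\cong\Z_k$. Constant orbits have class $0$, and the orbits in $P_l$ have class $l$. If $k>1$, then $P_1$ is the only family of orbits of $K_k$ in its class, so its Morse complex is a direct summand. Its top class has degree $2m-1-\mu$, and hence $U_k^{2m-1-\mu+k\mu}\neq0$. This contradicts (2), since $k\mu=2(c-k)$ is a positive even integer.

So $k=1$, all degrees are integers, and $\mu=2(c-1)\geq2$. By (2) we have $U_1^{2m-1}=0$. Therefore $\delta_1$ embeds $H^{2m-1}(P)$ into $H^{2m-\mu}(W)$, and Lemma~\ref{lem:top} gives $2m-\mu\leq m$.

(4) By (2) and (3), every $U_j$ vanishes in degrees above $m$. For $i\geq2$ we have $i+\mu-1>m$, so $\delta_{j+1}:H^{i+\mu-1}(P)\to U_j^i$ is an isomorphism for every $j$. Hence $U_1^i\cong U_0^i$. For $i\leq1$ we have $i+1-\mu<0$, because $\mu\geq3$. Then \eqref{eq:les} and Lemma~\ref{lem:top} give $U_1^i\cong H^i(P)\cong H^i(W)$.
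\end{proof}

\begin{theorem}
\label{thm:main}
In Setup S, assume that $\tau^N\simeq\mathrm{Id}$ for some $N\geq1$. Then $k=1$, $2(c-1)\geq m$, and
\begin{equation}
\label{eq:main}
b_H(T)=(1+T^2+\dots+T^{2c-4})\,b_W(T).
\end{equation}
In particular $c>k$, $k$ divides $N$, and $((c-k)k+1)\chi(H)=(c-k)k\chi(M)$.
\end{theorem}

\begin{proof}
The first two claims are Lemma~\ref{lem:degrees}(3). We have two exact sequences of the form
$$
\cdots\to V^{i-e}\to V^i\to H^i(P)\to V^{i+1-e}\to\cdots .
$$
One is the Gysin sequence, with $V=H^*(H)$ and $e=2$. By Lemma~\ref{lem:degrees}(4), the other is \eqref{eq:les} for $j=1$, with $V=H^*(W)$ and $e=2c-2$. In either case, let $E$ be the image of $V$ in $H^*(P)$. Exactness gives
$$
\dim V^i-\dim V^{i-e}=\dim E^i+\dim E^{i-1}-\dim H^{i-1}(P),
$$
or, in terms of Poincar\'e polynomials,
\begin{equation}
\label{eq:count}
(1-T^e)\,b_V(T)=(1+T)\,b_E(T)-T\,b_P(T).
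\end{equation}
Setting $T=1$ shows that $\dim E=\frac12\dim H^*(P)$ in both cases. The two images are $\im\pi^*$ and $\ker\delta_1$. By Lemma~\ref{lem:rotation} the first is contained in the second, so they are equal. The right-hand side of \eqref{eq:count} is therefore the same for both sequences, and
$$
(1-T^2)\,b_H(T)=(1-T^{2c-2})\,b_W(T).
$$
This is \eqref{eq:main}. Setting $T=-1$ in \eqref{eq:main} gives $\chi(H)=(c-1)\chi(W)$. Since $\chi(W)=\chi(M)-\chi(H)$, we obtain $c\chi(H)=(c-1)\chi(M)$, which is the asserted relation for $k=1$.
\end{proof}

\subsection{Examples}
The two families considered in \cite{CDvK} can now be handled without computing Euler characteristics.

\begin{example}
Let $H\subset\C P^m$ be a smooth hypersurface of degree $k$, with $m\geq3$. For $k>1$ the twist has infinite order by Theorem~\ref{thm:main}. For $k=1$ the domain $W$ is a ball, $c=m+1$, and both sides of \eqref{eq:main} equal $1+T^2+\dots+T^{2m-2}$.
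\end{example}

\begin{example}
Let $M\subset\C P^{m+1}$ be the Fermat hypersurface of degree $d\geq2$, with $m\geq3$, and let $H$ be a coordinate hyperplane section. Then $c=m+2-d$, and $W$ is a Milnor fiber with $b_W(T)=1+(d-1)^{m+1}T^m$. The leading term of $b_H$ is $T^{2m-2}$. Comparing leading terms in \eqref{eq:main} would give $d=2$ and $2c=m+2$, and hence $m=2$. So the twist has infinite order.
\end{example}

\end{document}
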